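\documentclass[a4paper,12pt,leqno,oneside]{amsart}
\usepackage{amssymb,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\chm}{{\mathbb C}\mathbf{H}^{m}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\p}{\partial}
\newcommand{\bg}{\bar g}
\newcommand{\tg}{\widetilde g}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\tR}{\widetilde R}
\newcommand{\Scal}{\operatorname{Scal}}
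\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Renormalized characteristic classes of ACHE manifolds]
{The renormalized characteristic classes of ACHE manifolds in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which characteristic classes can be renormalized on
asymptotically complex hyperbolic Einstein (\textsc{ache}) manifolds, in
every dimension and without assuming that the CR structure at infinity is
integrable. A polynomial in the Chern forms is made integrable by a local
exact correction if and only if it is a polynomial in the classes of Burns
and Epstein.

The integral is then the sum of a relative Chern number and a Chern-Simons
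invariant of the CR structure. This formula also holds for a large class of
metrics which are not Einstein.

Among polynomials in the Euler and Pontryagin classes, only the
four-dimensional class $\chi-3\tau$ of Biquard and Herzlich can be
renormalized.
\end{abstract}

\maketitle

\section{Introduction}

The Chern forms of the complete K\"ahler-Einstein metric \cite{CY} of a
strictly pseudoconvex domain in $\CM^m$ have divergent integrals in general.
Burns and Epstein \cite{BE} found combinations for which the divergences
cancel. Let $t_1,\dots,t_m$ be the Chern roots, put $t_0=0$, and let
$\tilde c_k$ be the $k$-th elementary symmetric function of
\begin{equation}\label{eq:roots}
t_j-\frac{t_0+\dots+t_m}{m+1},\qquad 0\leq j\leq m .
\end{equation}
We call \emph{Burns-Epstein polynomial} a real polynomial of weighted degree
$m$ in $\tilde c_2,\dots,\tilde c_m$. These are the combinations whose
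integrals are shown to converge in \cite{BE}. For $m=2$ they are the
multiples of $3c_2-c_1^2$.

Biquard \cite{Biq} constructed many other Einstein metrics with the same
behavior at infinity. These \emph{asymptotically complex hyperbolic Einstein}
(ACHE) metrics need not be K\"ahler, and for $m\geq3$ the CR structure on their
boundary $X$ need not be integrable. In real dimension $4$, Biquard and
Herzlich \cite{BH} proved that the integral below converges for every ACHE
metric, and that
\begin{equation}\label{eq:BH}
\frac1{8\pi^2}\int_M\Big(3|W^-|^2-|W^+|^2+\frac1{24}\Scal^2\Big)
=\chi(M)-3\tau(M)+\nu(X)
\end{equation}
for a CR invariant $\nu(X)$. They left open whether renormalized
characteristic classes exist in higher dimensions.

The K\"ahler theory has advanced a good deal since then. Marugame proved a
renormalized Gauss-Bonnet formula for complex manifolds with pseudo-Einstein
boundary \cite{Mar16}, and extracted CR invariants from the finite parts of
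the divergent integrals \cite{Mar21}; their variations are computed by Hirachi
\cite{Hir}. In the same setting, S.~Matsumoto \cite{SMat} identified the
Burns-Epstein integrals with Cheeger-Simons invariants of the CR tractor
connection. Outside K\"ahler geometry, Y.~Matsumoto described the asymptotics
of ACHE metrics \cite{Mat14} and equipped them with almost complex structures
\cite{Mat21}. Both papers name the extension of \eqref{eq:BH} to higher
dimensions as a motivation. The difficulty is one of decay. Because of the
Nijenhuis tensor of $X$, the curvature approaches that of $\chm$ only like
$e^{-r/2}$, whereas the volume grows like $e^{mr}$.

We give here a complete answer. Near infinity, the curvature operator of an
ACHE metric $g$ has a simple eigenvalue, which determines an orthogonal almost
complex structure $J_g$. We write $P(\nabla)$ for the Chern-Weil form of a
polynomial $P$ in the Chern classes, computed with the Chern connection
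$\nabla$. A differential form is \emph{local} if it is a universal, smooth,
$U(m)$-equivariant function of finitely many covariant derivatives of the
curvature and of the almost complex structure. We say that $P$ is
\emph{renormalizable} if there is a local $(2m-1)$-form $\beta$ such that
$P(\nabla)+d\beta$ is integrable near infinity on every ACHE manifold of
dimension $2m$. Integrability of a form is always meant in the absolute sense.

\begin{theo}\label{th:main}
Let $m\geq2$ and let $P$ be a real polynomial of weighted degree $m$ in
$c_1,\dots,c_m$. The following are equivalent:
\begin{enumerate}
\item[(i)] $P$ is renormalizable;
\item[(ii)] there is a local form $\beta$ such that $P(\nabla)+d\beta$ is
integrable for the Cheng-Yau metric of every smooth bounded strictly convex
domain in $\CM^m$;
\item[(iii)] $P$ is a Burns-Epstein polynomial.
\end{enumerate}
When they hold, one can take for $\beta$ a polynomial local form $\beta_P$
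which vanishes on K\"ahler metrics with $\Ric=-\frac{m+1}2g$.
\end{theo}

The integral can be computed, and the Einstein equation plays almost no part
in this. It is enough that the almost Hermitian structure be \emph{regular},
which means that it agrees with the model to order $e^{-r}$ and has a finite
asymptotic expansion (Definition \ref{de:regular}). For an ACHE metric,
$(g,J_g)$ is regular after a diffeomorphism.

Let $H\subset TX$ be the contact distribution and $\sigma$ any unitary
connection on $H$. It defines a relative Chern number $P[M,\sigma]$. It also
serves as the origin for a Chern-Simons invariant $\mu_P(X,\sigma)$ of the
normal Cartan connection of $X$. Both are defined in section
\ref{sec:integral}.

\begin{theo}\label{th:formula}
Let $P$ be a Burns-Epstein polynomial and $(M^{2m},g,J)$ a regular almost
Hermitian manifold, Einstein or not. Then $P(\nabla)+d\beta_P$ is integrable,
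and
\begin{equation}\label{eq:formula}
\int_M\big(P(\nabla)+d\beta_P\big)=P[M,\sigma]+\mu_P(X,\sigma).
\end{equation}
If $P$ has integer coefficients in the $c_i$, the class of this number in
$\RM/\ZM$ is a CR invariant of $X$. If the real Chern classes of $H$ vanish,
the number equals $P[M]+\mu_P(X)$, where $P[M]$ is a topological Chern number
and $\mu_P(X)$ is a real CR invariant.
\end{theo}

No correction term appears in \eqref{eq:BH}. The next result explains why,
and shows that one cannot do without it in general.

\begin{theo}\label{th:uncorrected}
Let $P$ be a Burns-Epstein polynomial and $g$ an ACHE metric, with $J=J_g$
near infinity. If the CR structure is integrable, then $P(\nabla)$ is
integrable and $d\beta_P$ may be omitted from \eqref{eq:formula}. If it is not
integrable and the coefficient of $c_m$ in $P$ is nonzero, then the integral
of $P(\nabla)$ diverges.
\end{theo}

Our proof recovers \eqref{eq:BH}, and extends it with the same $\nu$ to
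metrics which are not Einstein (Corollary \ref{cor:four}). Formula
\eqref{eq:formula} requires an almost complex structure on $M$, and one might
hope for a version involving only Euler and Pontryagin classes, like
\eqref{eq:BH}. There is none.

\begin{theo}\label{th:riem}
Let $P$ be a nonzero invariant polynomial of degree $m\geq2$ on
$\mathfrak{so}(2m)$. Suppose that, for some local form $\beta$, the form
$P(R^g)+d\beta$ is integrable near infinity for every ACHE metric $g$. Then
$m=2$ and $P$ is a multiple of the integrand of $\chi-3\tau$.
\end{theo}

Here is the plan. An almost Hermitian manifold carries a natural
$PU(m,1)$-connection, which is flat for $\chm$. Section \ref{sec:cartan}
compares it with the Cartan connection of the boundary. In section
\ref{sec:YM} we correct it by at most three local terms, so that it solves a
Yang-Mills type equation approximately. Section \ref{sec:gauge} shows that
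this equation forces the connection to extend to infinity in a suitable gauge,
and Theorem \ref{th:formula} follows in section \ref{sec:integral}. Section
\ref{sec:uncorrected} deals with the uncorrected integral. The converse
statements are proved in section \ref{sec:converse}, by transferring the
question from ACHE manifolds to closed K\"ahler-Einstein manifolds.

Several ideas come from earlier work. Connections that extend to the boundary
are the basis of \cite{BE}, and their relation with the CR Cartan connection
is studied in \cite{CG,SMat}. In the real hyperbolic case, Case, Khaitan, Lin,
Tyrrell and Yuan \cite{CKLTY} improve the decay of curvature integrands by
polynomials in the Laplacian, and use ambient metrics of Einstein manifolds to
study natural divergences. Lemma \ref{lem:gilkey} is a Ricci-flat variant of a
theorem of Gilkey \cite{Gil}, in the spirit of \cite{BEG}. Perturbations by
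harmonic polynomials are used to test CR invariants in \cite{Hir}.

\subsection*{Notations}
We put $n=m-1$ and $\Ein(g)=\Ric^g+\frac{m+1}2g$. The Levi-Civita connection
is $\nabla^g$, with curvature $R^g$, and $\omega=g(J\cdot,\cdot)$. The Chern
connection $\nabla$ is the only Hermitian connection whose torsion has no
$(1,1)$-part. Laplacians are nonnegative, and $\Delta_L$ is the Lichnerowicz
Laplacian. If $\Phi$ is an invariant polynomial of degree $j$ and
$D_t=D+t(D'-D)$, we set
\[
\CS_\Phi(D,D')=j\int_0^1\Phi(D'-D,F_{D_t},\dots,F_{D_t})\,dt .
\]
Thus $d\CS_\Phi(D,D')=\Phi(F_{D'})-\Phi(F_D)$, and $\CS_\Phi$ is additive in
the pair of connections modulo exact forms.

\section{ACH metrics and Cartan connections}\label{sec:cartan}

Let $X^{2n+1}$ be closed, with a contact form $\eta$, Reeb field $\xi$ and
$H=\ker\eta$. By a \emph{CR structure} we mean a smooth complex structure
$J_0$ on $H$ for which $\gamma=d\eta(\cdot,J_0\cdot)$ is symmetric and
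positive. It is \emph{integrable} if its Nijenhuis tensor $N$ vanishes. Let
$M$ coincide with $[r_0,\infty)\times X$ outside a compact set, and put there
\[
g_0=dr^2+e^{2r}\eta^2+e^r\gamma,\qquad J_0\p_r=e^{-r}\xi,\qquad x=e^{-r/2}.
\]
The form $\omega_0=d(e^r\eta)$ is closed. We write $S_r=\{r\}\times X$, and
$M_r$ for the compact region that it bounds. The area of $S_r$ is a constant
times $x^{-2m}$.

A tensor is $O(x^s)$ if it is bounded by a multiple of $x^s$ for $g_0$,
\emph{together with each of its covariant derivatives}. A metric $g$ is ACH if
$g-g_0=O(x^s)$ for some $s>0$, and ACHE if moreover $\Ein(g)=0$. A tensor is
\emph{smooth at infinity} if its components in the frames
$(\p_r,x^2\xi,xe_1,\dots,xe_{2n})$, where $(e_i)$ is a frame of $H$, are smooth
in $x$ and on $X$ up to $x=0$.

\begin{de}\label{de:regular}
An almost Hermitian structure $(g,J)$ is a \emph{smooth pair} if it is smooth
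at infinity and equals $(g_0,J_0)+O(x^2)$. It is \emph{regular} if it differs
from a smooth pair by $O(x^s)$ for some $s>m+1$.
\end{de}

The eigenvalues of the curvature operator of $\chm$ on $\RM\omega$, on
primitive $(1,1)$-forms and on forms of type $(2,0)+(0,2)$ are proportional to
$m+1$, $1$ and $0$. A nearby curvature operator therefore has a unique
eigenline close to $\RM\omega$, and polar decomposition turns it into a pair of
opposite orthogonal complex structures. For an ACH metric, $J_g$ is the one
asymptotic to $J_0$. It is a smooth function of the curvature, and it is the
given complex structure when $g$ is K\"ahler-Einstein.

\subsection*{The model}
Let $G=PU(m,1)$, $K=U(m)$ and $\fg=\mathfrak{su}(m,1)=\fk\oplus\fp$, with
Cartan involution $\theta$. We identify $v\in\CM^m$ with
$\frac12\left(\begin{smallmatrix}0&v\\v^*&0\end{smallmatrix}\right)\in\fp$.
The invariant form $2\tr(ab)$ gives $G/K=\chm$ holomorphic sectional curvature
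$-1$. We use on $\fg$ the Euclidean product $-2\tr(a\,\theta b)$.

Let $E\in\fp$ be twice the last basis vector. The eigenspaces of $\ad E$ give
a grading $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$, with $\theta\fg_j=\fg_{-j}$ and
$\fg_0=\RM E\oplus\fu(n)$. The space $\fg_{-1}$ consists of the matrices
\begin{equation}\label{eq:gminus}
\begin{pmatrix}0&t&t\\-t^*&0&0\\t^*&0&0\end{pmatrix},\qquad t\in\CM^n .
\end{equation}
Put $\fg_-=\fg_{-2}\oplus\fg_{-1}$ and $\fs=\RM E\oplus\fg_-$. Projection along
$\fk$ identifies $\fs$ with the Hermitian space $\fp$. Then $\zeta=JE/2$ spans
$\fg_{-2}$, and $[v,v']=-\omega(v,v')\zeta$ on $\fg_{-1}$. The \emph{degree} on
$\Lambda\fs^*\otimes\fg$ is the eigenvalue of $E$. So the covector dual to $E$
has degree $0$, and $\fg_{-j}^*$ and $\fg_j$ have degree $j$.

The eigenvalues of an element of $\fk$ acting on $\CM^{m+1}$ correspond to
\eqref{eq:roots}. Hence \emph{the Burns-Epstein polynomials are exactly the
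restrictions to $\fk$ of the invariant polynomials of degree $m$ on $\fg$}.

\subsection*{Two connections}
Extend the unitary frame bundle of an almost Hermitian manifold to a
$G$-bundle. If $\Theta$ is the $\fp$-valued soldering form, this bundle has the
connection
\[
D^0=\nabla+\Theta,\quad\text{with curvature}\quad F^0=B+T .
\]
Here $T\in\Lambda^2\otimes\fp$ is the torsion of $\nabla$, and
$B=R^\nabla+\Theta\wedge\Theta\in\Lambda^2\otimes\fk$ is the difference between
the curvature of $\nabla$ and that of $\chm$. The adjoint bundle is Euclidean.
For any $G$-connection $D$, we denote by $D^*$ the formal adjoint of its
exterior differential, although $D$ need not preserve the metric.

On the boundary we use the normal Cartan connection
\cite[\S\S3.1 and 4.2.4]{CS}. Let $G^+\subset G$ be the parabolic subgroup with
Lie algebra $\fg_0\oplus\fg_1\oplus\fg_2$. The CR structure canonically
determines a principal $G^+$-bundle over $X$ with a $\fg$-valued Cartan
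connection $\varpi=\sum\varpi_j$, such that:
\begin{itemize}
\item $\varpi_{-2}$ has kernel $H$, and $\varpi_{-1}$ is complex linear on $H$;
\item the curvature $\kappa$, viewed in $\Lambda^2\fg_-^*\otimes\fg$, only has
components $\kappa_j$ of degrees $j\geq1$, and $\p^*\kappa=0$, where $\p^*$ is
the adjoint of the Lie algebra differential $\p$ of $\Lambda\fg_-^*\otimes\fg$;
\item $\kappa_1$ is a $(0,2)$-form on $\fg_{-1}$ with values in $\fg_{-1}$,
equal to a nonzero constant times $N$.
\end{itemize}
We also regard $\varpi$ as a connection on the associated $G$-bundle.

Choose a reduction $\cU$ of the structure group to $U(n)$ on which
$\varpi_{-2}=\eta\,\zeta$ and $\varpi_{-1}(\xi)=0$. These two conditions are
obtained by acting with $\exp\RM E$ and $\exp\fg_1$. We work in local sections
of $\cU$. The $\fg_{-2}$-component of $\kappa$ vanishes. Evaluating it on
$H\times H$ shows that $\varpi_{-1}$ is an isometry on $(H,\gamma)$, so $\cU$
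is the unitary frame bundle of $H$. Evaluating it on $(\xi,H)$ shows that
\begin{equation}\label{eq:w0}
\varpi_0(H)\subset\fu(n).
\end{equation}

It follows that $\frac12E\,dr+x^{-1}\varpi_{-1}+x^{-2}\varpi_{-2}$ is a unitary
coframe $TM\to\fs$ for $(g_0,J_0)$. We write forms in this coframe, which gives
a meaning to their degree. For a smooth pair, choose a Hermitian isomorphism
$(TM,g,J)\to(TM,g_0,J_0)$ which is smooth at infinity and equal to $1+O(x^2)$.
Near infinity it identifies the $G$-bundle of $(g,J)$ with the pull-back of
$\cU\times_{U(n)}G$. Pull back $\varpi$ and apply the gauge transformation
$\exp(rE/2)$. The resulting connection and its curvature are
\begin{equation}\label{eq:Dinf}
D^\infty=d+\tfrac12E\,dr+\sum_{j=-2}^2x^j\varpi_j,\qquad
F^\infty=\sum_{j\geq1}x^j\kappa_j .
\end{equation}
At $x=0$, the connection form of $D^\infty$ is the inclusion $\fs\to\fg$.

\begin{lem}\label{lem:compare}
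For a smooth pair, $D^0-D^\infty$ is smooth at infinity and $O(x^2)$. In
particular $F^0=x\kappa_1+O(x^2)$.
\end{lem}

\begin{proof}
Smoothness holds because the brackets of our frame fields are smooth at
infinity. Split $D^\infty=\nabla'+\Theta'$ along $\fk\oplus\fp$. By
\eqref{eq:w0} and \eqref{eq:Dinf}, $\Theta'=\Theta+O(x^2)$. So the torsion of
the Hermitian connection $\nabla'$ is the $\fp$-part of $F^\infty$, up to
$O(x^2)$. Since $\kappa_1$ has type $(0,2)$, the $(1,1)$-part of this torsion
is $O(x^2)$. That part determines $\nabla'-\nabla$ linearly, so
$\nabla'-\nabla=O(x^2)$.
\end{proof}

\begin{cor}\label{cor:first}
For a smooth pair, $\nabla^gJ$ and the difference between $R^g$ and the model
curvature are $O(x)$, while $\Ein(g)$ and $J_g-J$ are $O(x^2)$.
\end{cor}

\begin{proof}
The tensor $\nabla^g-\nabla$ is linear in $T$. The lemma then gives the first
two claims. It also shows that the coefficient of $x$ in $R^g$ is a
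$U(n)$-equivariant linear function of $\kappa_1$, since derivatives along $X$
cost a further factor $x$. The same follows for $\Ein(g)$ and $J_g-J$. The
center of $U(n)$ acts with weights $\pm3$ on the space containing $\kappa_1$,
and with weights of modulus at most $2$ on $\fp\otimes\fp$. These two
coefficients therefore vanish.
\end{proof}

\subsection*{Einstein metrics}
We need two known facts. First, the critical weights of $\Delta_L+m+1$ on
symmetric $2$-tensors are $e^{0\cdot r}$ and $e^{-mr}$; in particular it acts
invertibly on the leading coefficient of a term of order $x^k$ for $0<k<2m$
\cite[I.4.B]{Biq}. Second, let $g$ be ACHE, and let $\bg$ be ACH with the same
CR structure and $\Ein(\bg)=O(x^{2m})$. After pulling $g$ back by a
diffeomorphism inducing the identity at infinity, $h=g-\bg$ satisfies near
infinity
\begin{equation}\label{eq:bianchi}
\delta^{\bg}h+\tfrac12d\tr_{\bg}h=0,\qquad h=O(x^{2m-1/2}).
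\end{equation}
The gauge is provided by \cite[Prop.~I.4.6]{Biq}. In it, $(\Delta_L+m+1)h$ is
quadratic in $h$ up to $O(x^{2m})$, and the decay improves up to the critical
weight. This argument is written out in \cite[\S4]{BH} for $m=2$ and does not
depend on the dimension; see also \cite{BH14}.

\begin{prop}\label{prop:regular}
If $g$ is ACHE, then $(g,J_g)$ is regular, after a diffeomorphism inducing the
identity at infinity.
\end{prop}

\begin{proof}
We construct $\bg=g_0+O(x^2)$, smooth at infinity, with $\Ein(\bg)=O(x^{2m})$
(compare \cite{Mat14}). By Corollary \ref{cor:first}, $\Ein(g_0)=O(x^2)$.
Suppose that $\Ein(\bg)=O(x^k)$ with $2\leq k<2m$. Choose a polynomial $p$ such
that $p(\Delta_L)$ inverts $\Delta_L+m+1$ on leading coefficients of order
$x^k$, and put $h=-2p(\Delta_L)\Ein(\bg)$. The operator $\delta+\frac12d\tr$
kills $\Ein(\bg)$ and commutes with $\Delta_L$ up to $O(x)$, so it sends $h$ to
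$O(x^{k+1})$. Hence
\[
\Ein(\bg+h)=\Ein(\bg)+\tfrac12(\Delta_L+m+1)h+O(x^{k+1})=O(x^{k+1}),
\]
and we conclude by induction. Now $J_{\bg}=J_{g_0}+O(x^2)=J_0+O(x^2)$, so
$(\bg,J_{\bg})$ is a smooth pair. The result follows from \eqref{eq:bianchi},
as $2m-\frac12>m+1$.
\end{proof}

\section{Approximately Yang-Mills connections}\label{sec:YM}

By \eqref{eq:Dinf}, the exterior differential of $D^\infty$ reads, in our
coframe,
\begin{equation}\label{eq:d}
D^\infty=\p+dr\wedge\big(\p_r+\tfrac12\deg\big)+\sum_{j\geq1}x^j\cD_j .
\end{equation}
The sum is finite, and $\cD_j$ is a differential operator along $X$,
independent of $r$, which raises the degree by exactly $j$. Indeed, $D^\infty$
is obtained from the differential of the pull-back of $\varpi$ by conjugating
with $x^{\deg}$. Its adjoint for the metric $g_0$ is
\begin{equation}\label{eq:delta}
\delta^\infty=\p^*+\iota_{\p_r}\big(-\p_r-m+\tfrac12\deg\big)
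+\sum_{j\geq1}x^j\cD_j^* ,
\end{equation}
and $\cD_j^*$ \emph{lowers} the degree by $j$. Since $\p^*\kappa=0$ and
$\iota_{\p_r}F^\infty=0$, we get
\begin{equation}\label{eq:deltaF}
\delta^\infty F^\infty=\sum_{i,j\geq1}x^{i+j}\,\cD_j^*\kappa_i .
\end{equation}

Consider a smooth pair, and a connection $D=D^\infty+O(x)$ which is smooth at
infinity. For $c$ smooth at infinity,
\[
D(x^kc)=x^kd_kc+O(x^{k+1}),\qquad D^*(x^kc)=x^k\delta_kc+O(x^{k+1}),
\]
where $d_k=\p+\frac12(\deg-k)\,dr\wedge$ and
$\delta_k=\p^*+\frac12(\deg+k-2m)\,\iota_{\p_r}$. These operators on
$\Lambda\fs^*\otimes\fg$ are $U(n)$-equivariant, preserve the degree, and have
square zero. Put $L_k=d_k\delta_k+\delta_kd_k$.

\begin{lem}\label{lem:indicial}
For $1\leq k\leq2m-1$, $L_k$ is invertible on $\fg$ and on $\fs^*\otimes\fg$.
\end{lem}

\begin{proof}
We may compute on $G/K$, where $X$ is replaced by the Heisenberg group
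$\exp\fg_-$. Forms are then $K$-equivariant functions
$f:G\to\Lambda\fp^*\otimes\fg$. By Kuga's lemma \cite[II.2]{BW}, the Laplacian
$DD^*+D^*D$ is $\ad(C)-C$, where $C$ is the Casimir element of $2\tr(ab)$ and
the second term acts by right derivatives. Here $\ad(C)=m+1$.

The form $x^kc$, with $c$ constant, corresponds to a function which is
invariant on the left under $\exp\fg_-$. Take dual bases $Y_+$, $Y_-$ of
$\fg_1\oplus\fg_2$ and $\fg_-$. Then $Y_-Y_+f$ vanishes at the identity, and
$\sum[Y_+,Y_-]=mE/2$. So $C$ acts as $\p_r^2+m\p_r+C'$, where $C'$ is the
Casimir element of $\fu(n)$ for the induced form. Thus
\[
4L_k=k(2m-k)+4(m+1)-4C'.
\]
The induced form on $\fu(n)$ is $2(\tr Y^2-\frac1{n+2}(\tr Y)^2)$. On the
module of highest weight $\lambda$, this gives
\[
4C'=2\sum_i\lambda_i(\lambda_i+n+1-2i)+\Big(\sum_i\lambda_i\Big)^2 .
\]
The complexified modules which occur are contained in
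$(\CM^n)^{\otimes a}\otimes(\CM^{n*})^{\otimes b}$ with $a,b\leq2$ and
$a+b\leq3$. There
\[
4C'\leq2(a^2+b^2)+2(n-1)(a+b)+(a-b)^2 .
\]
The bound is at most $4(m+1)$ if $a+b\leq2$, and equals $6m-1$ if $a+b=3$. As
$k(2m-k)\geq2m-1$, all eigenvalues of $4L_k$ are at least $\min(2m-1,4)$.
\end{proof}

Put $\ell=\min(5,2m)$. For $2\leq k<\ell$, fix a real polynomial $q_k$ with
$q_k(L_k)L_k=1$ on $\fs^*\otimes\fg$. On an arbitrary almost Hermitian
manifold, set
\[
\Box=D^0D^{0*}+D^{0*}D^0,\qquad \cY(D)=D^*F_D+DD^*(D-D^0),
\]
and define
\begin{equation}\label{eq:iteration}
D_2=D^0,\qquad D_{k+1}=D_k-q_k(\Box)\,\cY(D_k),\qquad D^\sharp=D_\ell .
\end{equation}
The difference $D^\sharp-\nabla$ is a universal polynomial in the covariant
derivatives of $J$ and $R^g$.

\begin{prop}\label{prop:YM}
For a smooth pair, $D^\sharp-D^\infty$ is smooth at infinity and $O(x^2)$, and
$\cY(D^\sharp)=O(x^\ell)$.
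\end{prop}

\begin{proof}
Lemma \ref{lem:compare} and \eqref{eq:deltaF} give $\cY(D^0)=O(x^2)$. Let
$D=D^\infty+O(x^2)$ and $\hat D=D+x^kc$ be smooth at infinity, with $k\geq2$.
Since $F_D=O(x)$,
\begin{equation}\label{eq:linear}
\hat D^*F_{\hat D}=D^*F_D+x^k\delta_kd_kc+O(x^{k+1}).
\end{equation}
Hence $\cY(\hat D)=\cY(D)+x^kL_kc+O(x^{k+1})$. We also have
$\Box(x^kc)=x^kL_kc+O(x^{k+1})$. By induction, $\cY(D_k)=O(x^k)$.
\end{proof}

\begin{de}
Let the Burns-Epstein polynomial $P$ be the restriction of the invariant
polynomial $\Phi$ on $\fg$. We put $\beta_P=\CS_\Phi(\nabla,D^\sharp)$.
\end{de}

This is a polynomial local form, and
\begin{equation}\label{eq:PhiF}
P(\nabla)+d\beta_P=\Phi(F_{D^\sharp}).
\end{equation}

\begin{lem}\label{lem:KE}
If $\nabla^gJ$ and $\Ein(g)$ vanish, then $D^\sharp=D^0$ and $\beta_P=0$, so
that $P(\nabla)=\Phi(B)$. If $g$ is ACH and these two tensors are $O(x^s)$ with
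$s>0$, then $\beta_P=O(x^s)$.
\end{lem}

\begin{proof}
In the first case $F^0=B$. The two parts of $D^{0*}B$ are the divergence and
the Ricci contraction of $B$. They vanish by the Einstein equation and the
Bianchi identity. So $\cY(D^0)=0$ and $D^\sharp=D^0$. The connections
$\nabla+t\Theta$ have $\fk$-valued curvature, $\Theta$ is $\fp$-valued, and
$\Phi$ is invariant under the inner automorphism $\theta$. Hence
$\CS_\Phi(\nabla,D^0)=0$. In the second case each of these identities holds up
to $O(x^s)$.
\end{proof}

\section{A gauge in which the connection extends to infinity}\label{sec:gauge}

In this section $(g,J)$ is a smooth pair, and all tensors are smooth at
infinity. Let $\cF^p$ be the space of $\fg$-valued forms whose component of
degree $j$ is $O(x^{j+p})$ for every $j$. Then
$[\cF^p,\cF^q]\subset\cF^{p+q}$, the operator $D^\infty$ preserves $\cF^p$ by
\eqref{eq:d}, and $F^\infty\in\cF^0$.

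Undoing the gauge transformation $\exp(rE/2)$, and returning to a coframe
independent of $r$, multiplies components of degree $j$ by $x^{-j}$. Moreover
$x\,dr=-2\,dx$. This has the following consequence.

\medskip

\noindent$(*)$ \emph{If $b\in\cF^1$, the connection $D^\infty+b$ is the
transform by $\exp(rE/2)$ of a connection on $[0,\varepsilon)_x\times X$ which
is smooth in the ordinary sense and restricts to $\varpi$ on $\{x=0\}$.}

\medskip

We shall bring $D^\sharp$ to this form.

\begin{lem}\label{lem:filtered}
Let $D'=D^\infty+b$ with $b\in\cF^1$ and $b=O(x^2)$. Then
$D'^*F_{D'}\in\cF^1$.
\end{lem}

\begin{proof}
We have $F_{D'}\in F^\infty+\cF^1$. Let $Q=1+O(x^2)$ be the endomorphism of
$\Lambda T^*M$ which expresses the $L^2$ product of $g$ in terms of that of
$g_0$. Let $b^\dagger$ be the pointwise $g_0$-adjoint of $[b\wedge\cdot\,]$.
Then
\[
D'^*=Q^{-1}(\delta^\infty+b^\dagger)\,Q .
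\]
An algebraic operator which is $O(x^2)$ preserves $\cF^1$ if it raises the
degree by at most $2$. It maps $\cF^0$ to $\cF^1$ if it raises the degree by at
most $1$.

The degrees in $\Lambda^2\fs^*$ are $1,2,3$, and forms of degree $1$ contain
$dr$. So $Q-1$ raises the degree by at most $2$, and by at most $1$ when
applied to $F^\infty$. Thus $QF_{D'}\in F^\infty+\cF^1$.

The components of $b$ have degree at least $-2$, with equality only for
$dr\otimes\fg_{-2}$. So $b^\dagger$ raises the degree by at most $2$. The part
which raises it by $2$ contains $\iota_{\p_r}$, and kills $F^\infty$. Hence
$b^\dagger$ maps $F^\infty+\cF^1$ to $\cF^1$. So does $\delta^\infty$, by
\eqref{eq:delta} and \eqref{eq:deltaF}.

Finally, the degrees in $\fs^*$ are $0,1,2$, so $Q^{-1}$ preserves $\cF^1$ on
$1$-forms.
\end{proof}

\begin{prop}\label{prop:extension}
After a $K$-valued gauge transformation of the form $1+O(x^2)$,
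\[
D^\sharp=D^\infty+b+O(x^\ell),\qquad b\in\cF^1,\quad b=O(x^2).
\]
If $m\geq3$, the remainder may be taken to be zero.
\end{prop}

\begin{proof}
Put $D=D^\sharp$ and $u=D^*(D-D^0)$. Then $D-D^\infty$ and $u$ are $O(x^2)$,
and
\begin{equation}\label{eq:Du}
D^*F_D+Du=O(x^\ell).
\end{equation}
From now on we only use these properties of $(D,u)$. They are preserved by
$K$-valued gauge transformations $1+O(x^2)$, which are isometries of the
adjoint bundle. We prove by induction on $k=2,\dots,\ell$ that, in some gauge,
\[
D=D^\infty+b+x^kc,\qquad u=u'+x^kw,
\]
where $b$ and $u'$ are $O(x^2)$ and lie in $\cF^1$. This is clear for $k=2$.

Assume it for some $k<\ell$. The components of $x^kc$ and $x^kw$ of degree less
than $k$ lie in $\cF^1$. So we may suppose that $c$ and $w$ only have
components of degree at least $k$. With $D'=D^\infty+b$, \eqref{eq:linear} and
\eqref{eq:Du} give
\[
\big(D'^*F_{D'}+D'u'\big)+x^k\big(\delta_kd_kc+d_kw\big)=O(x^{k+1}).
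\]
The first bracket lies in $\cF^1$ by Lemma \ref{lem:filtered}, so its
components of degree at least $k$ are $O(x^{k+1})$. Therefore
\[
\delta_kd_kc+d_kw=0\qquad\text{at }x=0 .
\]
Applying $\delta_k$ gives $L_kw=0$, so $w=0$ at $x=0$ by Lemma
\ref{lem:indicial}. Then $L_kc=d_k\delta_kc$. Since $L_k$ commutes with $d_k$,
we obtain $c=d_kv$ at $x=0$, where $v=L_k^{-1}\delta_kc$ is a section of
$\cU\times_{U(n)}\fg$ with components of degree at least $k$.

Now apply the $K$-valued gauge transformation $\exp(-x^k(v+\theta v))$. It
changes $u$ by $O(x^{k+1})$, and replaces $x^kc$ by
$-x^kd_k\theta v+O(x^{k+1})$. The components of $\theta v$ have negative
degree, so $x^kd_k\theta v$ can be absorbed in $b$. This completes the
induction.

If $m\geq3$ then $\ell=5$. The degrees in $\fs^*\otimes\fg$ are at most $4$, so
the remainder lies in $\cF^1$.
\end{proof}

\section{The renormalized integral and the invariants at infinity}
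\label{sec:integral}

Let $\sigma$ be a unitary connection on $H$, that is, a connection on $\cU$.
Orient $X$ by $\eta\wedge(d\eta)^n$ and define
\[
\mu_P(X,\sigma)=\int_X\CS_\Phi(\sigma,\varpi).
\]
This depends only on $\sigma$ and the CR structure. Indeed, two choices of
$\eta$ and $\cU$ differ by a gauge transformation with values in the
contractible group $\exp(\RM E\oplus\fg_1\oplus\fg_2)$, and a gauge
transformation homotopic to the identity does not change the integral.

Near infinity, $(TM,J)$ is isomorphic to $H\oplus\CM\p_r$, canonically up to
homotopy. Let $\tilde\sigma$ be a connection on $(TM,J)$ which is there the sum
of $\sigma$ and the trivial connection. The form $P(\tilde\sigma)$ has compact
support, and we put
\[
P[M,\sigma]=\int_MP(\tilde\sigma).
\]
This number does not involve the metric.

\begin{proof}[Proof of Theorem \ref{th:formula}]
Let $(g,J)$ differ from a smooth pair by $O(x^s)$, with $s>m+1$. Identify the
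two Hermitian bundles by an isomorphism $1+O(x^s)$. Since \eqref{eq:iteration}
is local, the two connections $D^\sharp$ differ by $O(x^s)$. If $m=2$ we may
assume $s\leq4$. Proposition \ref{prop:extension} then gives, in a suitable
$K$-gauge,
\[
D^\sharp=D'+O(x^s),\qquad D'=D^\infty+b,\quad b\in\cF^1,\quad b=O(x^2).
\]
The curvatures along the segment from $D'$ to $D^\sharp$ are $O(x)$, so
\begin{equation}\label{eq:small}
\CS_\Phi(D',D^\sharp)=O(x^{s+m-1}),\qquad s+m-1>2m .
\end{equation}
By $(*)$, the form $\Phi(F_{D'})$ is smooth on $[0,\varepsilon)\times X$, hence
integrable near $x=0$. By \eqref{eq:small}, so is $\Phi(F_{D^\sharp})$.

Stokes' theorem gives, for large $r$,
\[
\int_{M_r}\Phi(F_{D^\sharp})=P[M,\sigma]+\int_{S_r}\CS_\Phi(\sigma,D')
+\int_{S_r}\CS_\Phi(D',D^\sharp).
\]
The last term tends to zero by \eqref{eq:small}. On $S_r$, the gauge
transformation $\exp(rE/2)$ is constant and commutes with $U(n)$, so it fixes
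$\sigma$. By $(*)$, the middle term tends to $\mu_P(X,\sigma)$. In view of
\eqref{eq:PhiF}, this proves \eqref{eq:formula}.

Suppose that $P$ has integer coefficients. For two fillings $M$, $M'$ of $X$,
the difference $P[M,\sigma]-P[M',\sigma]$ is a Chern number of a complex vector
bundle on the closed manifold $M\cup(-M')$. It is therefore an integer.

Suppose now that $c_i(\sigma)=d\alpha_i$ for all $i$. Define $P[M]$ by
linearity, as follows. Put $c_m[M]=\chi(M)$. For a product $c_ic_I$ of at least
two classes, lift $c_i$ to real cohomology with compact support and integrate
its product with $c_I$. The lift does not matter, since $c_I$ vanishes on $X$.
As the outward field $\p_r$ is parallel for $\tilde\sigma$, we have
$c_m[M,\sigma]=\chi(M)$. By Stokes' theorem,
\[
(c_ic_I)[M,\sigma]=(c_ic_I)[M]+\int_X\alpha_i\wedge c_I(\sigma).
\]
So the right side of \eqref{eq:formula} is $P[M]$ plus a number $\mu_P(X)$
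computed on $X$ alone. That number is independent of $\sigma$ and of the
$\alpha_i$, because $P[M]$ and the left side are.
\end{proof}

The proof of integrability only used $J$ near infinity. With Proposition
\ref{prop:regular} and Lemma \ref{lem:KE}, it gives the implication
(iii)$\Rightarrow$(i) and the last assertion of Theorem \ref{th:main}.

\section{The uncorrected integral and the invariant $\nu$}
\label{sec:uncorrected}

\subsection*{Integrable CR structures}
An integrable CR structure is induced by an ACH structure $(\bg,\bar J)$, equal
to $(g_0,J_0)+O(x)$, for which $\nabla^{\bg}\bar J$ and $\Ein(\bg)$ are
$O(x^{2m+1})$. For $m=2$ this is constructed in \cite[\S3]{BH}. For $m\geq3$,
$X$ bounds a complex collar and one takes Fefferman's approximate solution
\cite{Fef}; see \cite[\S2.2]{Hir} and \cite[\S1]{Mat14}. The form $\bar\omega$
is an eigenvector of the curvature operator up to $O(x^{2m+1})$, so
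$J_{\bg}=\bar J+O(x^{2m+1})$. Below, local forms of a metric $g$ are computed
with $J_g$.

\begin{prop}\label{prop:decay}
Let $g$ be ACHE with integrable CR structure. A local $(2m-1)$-form $\beta$
which is $O(x^{2m+1})$ for $\bg$ is $O(x^{2m+1/2})$ for $g$.
\end{prop}

\begin{proof}
Put $g=\bg+h$ in the gauge \eqref{eq:bianchi}. All operators are those of
$\bg$. Terms quadratic in $h$ are $O(x^{2m+1})$. So the Einstein equation and
the $1$-form $V=*\beta(g)$ satisfy
\[
(\Delta_L+m+1)h=O(x^{2m+1}),\qquad V=\mathcal Lh+O(x^{2m+1}),
\]
where $\mathcal L$ is the linearization of $*\beta$ at $\bg$.

On $\chm$, the operator $\mathcal L$ is $G$-invariant. It therefore commutes
with $\Delta_L$, which is minus the Casimir operator. Write
$\Delta_L\mathcal L-\mathcal L\Delta_L$ in terms of symmetrized covariant
derivatives. Its coefficients are local expressions in $\bg$ which vanish for
$\chm$, so they are $O(x)$. Since $\Delta_L=\nabla^*\nabla+\Ric$ on $1$-forms,
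we get
\[
\Big(\nabla^*\nabla+\frac{m+1}2\Big)V=O(x^{2m+1/2}).
\]
Now $\Delta x^s=\big(\frac14s(2m-s)+O(x)\big)x^s$, and
$\frac14s(2m-s)+\frac{m+1}2>0$ for $s=2m+\frac12$. As $V$ tends to zero at
infinity, Kato's inequality and the maximum principle give
$|V|\leq Cx^{2m+1/2}$. Interior elliptic estimates give the same bound on the
derivatives.
\end{proof}

By Lemma \ref{lem:KE}, this applies to $\beta_P$. So $d\beta_P$ is integrable
and $\int_{S_r}\beta_P\to0$, which is the first half of Theorem
\ref{th:uncorrected}.

In dimension $4$, take $P=3c_2-c_1^2$, the restriction to $\fu(2)$ of the
difference $e-p_1$ of the Euler and Pontryagin polynomials. Near infinity, put
\[
\beta'=\CS_{e-p_1}(\nabla^g,\nabla)+\beta_P ,
\]
and extend $\beta'$ to $M$ in any way.

\begin{cor}\label{cor:four}
Let $g$ be an ACH metric on an oriented $4$-manifold $M$, with $(g,J_g)$
regular. Then $(e-p_1)(R^g)+d\beta'$ is integrable, with integral
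$\chi(M)-3\tau(M)+\nu(X)$. If $g$ is Einstein, $d\beta'$ may be omitted, and
one obtains \eqref{eq:BH}.
\end{cor}

\begin{proof}
Near infinity the integrand is $\Phi(F_{D^\sharp})$. The proof of Theorem
\ref{th:formula} applies, with $\tilde\sigma$ extended over $M$ as an
$SO(4)$-connection. So the integral converges, and it depends only on $M$ and
the CR structure. We compute it for the metric $\bg$ of \cite[\S3]{BH}, which
is regular. There $\beta'=O(x^5)$, so the integral is the limit of
$\int_{M_r}(e-p_1)(R^{\bg})$. This is $\chi-3\tau+\nu$, by the definition of
$\nu$ in \cite[\S7]{BH}. The last assertion follows from Proposition
\ref{prop:decay}.
\end{proof}

\subsection*{Non-integrable CR structures}
The second half of Theorem \ref{th:uncorrected} is a consequence of the
following expansion. The integral is taken over a region $r_0\leq r'\leq r$ on
which $J_g$ is defined.

\begin{prop}
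Let $m\geq3$, and let $P$ be a Burns-Epstein polynomial in which $c_m$ has
nonzero coefficient. There is a constant $C_P\neq0$ such that, for every ACHE
metric in the gauge of Proposition \ref{prop:regular},
\[
\int_{M_r\setminus M_{r_0}}P(\nabla)
=C_P\,e^{(m-1)r}\int_X|N|^2\,\eta\wedge(d\eta)^n+O\big(e^{(m-\frac32)r}\big).
\]
\end{prop}

\begin{proof}
We omit wedge products. Let $\Phi_j$ be the trace of the $j$-th power on $\fg$,
for $j\geq2$. Then
\begin{equation}\label{eq:CSj}
\CS_{\Phi_j}(\nabla,D^0)
=j\int_0^1\tr\Big(\Theta\,\big(B+sT+(s^2-1)\Theta^2\big)^{j-1}\Big)\,ds ,
\end{equation}
and only terms odd in $T$ contribute. Write
\[
\Theta=\begin{pmatrix}0&\vartheta\\\vartheta^*&0\end{pmatrix},\qquad
T=\begin{pmatrix}0&\upsilon\\\upsilon^*&0\end{pmatrix},\qquad
\alpha=\vartheta^*\vartheta .
\]
The form $\alpha$ is a nonzero constant times $\omega$, and
$\Theta^3=\alpha\Theta$. The two terms of
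$d\alpha=\upsilon^*\vartheta-\vartheta^*\upsilon$ have different types, so each
is a linear function of $d\omega$. As $\omega_0$ is closed, both are $O(x^2)$.
Hence $\tr(\Theta T)$ and $\Theta T\Theta$ are $O(x^2)$.

It follows that \eqref{eq:CSj} is $O(x^2)$. Since $F^0=O(x)$, also
$\Phi_j(R^\nabla)=O(x^2)$. So a product of at least two such forms is $O(x^4)$,
and it suffices to treat $\Phi_m$. As $\Phi_m(F^0)=O(x^3)$, we only have to
compute the restriction of \eqref{eq:CSj} to $S_r$ for $j=m$, modulo $O(x^3)$.

The term without $B$ is a multiple of $\alpha^{m-2}\tr(\Theta T)$. At order
$x^2$, its restriction to $S_r$ is a $U(n)$-invariant linear function of the
coefficient of $x^2$ in $\omega$, through $d\omega$. So only the invariant part
of that coefficient matters. Let
$x^2(a_1dr^2+a_2e^{2r}\eta^2+a_3e^r\gamma)$ be the invariant part of the term
of order $x^2$ in $g$. The Riccati equation for the slices $S_r$ gives
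\[
\Ein(g)(\p_r,\p_r)=\tfrac12(a_1+a_2)x^2+O(x^3),
\]
so $a_1+a_2=0$. The corresponding part of $\omega$ is
$\frac12(a_1+a_2)\,dr\,\eta+a_3\,d\eta=a_3\,d\eta$, whose differential is
$O(x^3)$. So this term does not contribute.

There remain the terms with one factor $T$ and one factor $B$. If these factors
are not adjacent, the term contains $\Theta T\Theta$ after a cyclic permutation,
and it is $O(x^3)$. The others add up to
\[
m(m-2)\Big(\int_0^1s(s^2-1)^{m-3}ds\Big)\,
\alpha^{m-3}\tr\big(\Theta(TB+BT)\big).
\]
By Lemma \ref{lem:compare}, $B+T$ is given modulo $O(x^2)$ by the matrix
\eqref{eq:gminus}, where $t$ is now a column of $(0,2)$-forms on $H$,
proportional to $xN$ in our frame. Multiplying out,
\[
\tr\big(\Theta(TB+BT)\big)=(\vartheta^m-\bar\vartheta^m)\,t^*t+O(x^3)
=ie^r\eta\;t^*t+O(x^3).
\]
On $H$, the form $t^*t\,\omega^{n-2}$ is a nonzero constant times
$|t|^2\omega^n$. Integrating over $S_r$ gives the result.
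\end{proof}

\section{The classes which cannot be renormalized}\label{sec:converse}

Cheng-Yau metrics are ACHE, so (i) implies (ii) in Theorem \ref{th:main}. We
now prove that (ii) implies (iii).

In this section, K\"ahler-Einstein metrics have complex dimension $m$ and a
fixed negative Einstein constant. After a constant rescaling, they are written
locally as $g_{i\bar j}=-\p_i\p_{\bar j}\log\psi$, with
$\Ric_{i\bar j}=-(m+1)g_{i\bar j}$. On such a metric, a local form $\beta$ is a
smooth equivariant function of finitely many of the tensors $\nabla^jB$. For a
Cheng-Yau metric these are $O(x)$. Replacing $\beta$ by its Taylor polynomial
of degree $2m$ at the origin changes $d\beta$ by $O(x^{2m+1})$, which preserves
(ii). By Weyl's first main theorem for $U(m)$, we may thus assume that
\[
*\,d\beta=\dv V,
\]
where the vector field $V$ is a linear combination of contractions of the
$\nabla^jB$.

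\subsection*{Weights}
A \emph{Weyl invariant of weight $w$} is a formal linear combination of
complete contractions, pairing holomorphic with antiholomorphic indices, of
tensors $\nabla^{j_1}R\otimes\dots\otimes\nabla^{j_d}R$ with
$2d+\sum j_i=2w$. It can be evaluated on K\"ahler metrics of any dimension and
signature.

We shall evaluate it on Fefferman's ambient metric; see \cite[\S2.2]{Hir} for
the formulas. On $\CM^*\times M$, with projection $\pi$ to $M$, put locally
\[
\varrho=|z_0|^2\psi,\qquad \tg_{A\bar B}=-\p_A\p_{\bar B}\varrho,\qquad
Z=z_0\,\p/\p z_0 .
\]
The Lorentz-K\"ahler metric $\tg$ is Ricci-flat, and its covariant curvature
tensor is $\tR=\varrho\,\pi^*B$. One has $\tn_AZ^C=\delta_A^C$, and
$\tg(U,\bar Z)=-U\varrho$ for $U$ of type $(1,0)$. The projection
$\{\varrho=1\}\to M$ is a pseudo-Riemannian submersion with horizontal space
$Z^\perp$. For a Weyl invariant $I$, let $I[g]$ be the function on $M$ obtained
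by restricting $I(\tg)$ to $\varrho=1$.

\begin{lem}\label{lem:weights}
There are a splitting $V=V'+V''$ into polynomial local vector fields, and
finitely many Weyl invariants $I_w$ of weight $w$, such that for every
K\"ahler-Einstein metric
\[
*P(\nabla)+\dv V'=\sum_{w\leq m}I_w[g],\qquad \dv V''=\sum_{w>m}I_w[g].
\]
\end{lem}

\begin{proof}
The function $*P(\nabla)$ is an invariant polynomial of degree at most $m$ in
$B$. So it is a sum of terms $I[g]$ of weight at most $m$.

The connection $\nabla$ is the horizontal projection of $\tn$. Hence the
horizontal lifts of the $\nabla^jB$ are combinations of contractions of the
$\tn^i\tR$, $\tg$, $Z$ and $\bar Z$. Inserting $Z$ or $\bar Z$ in $\tn^i\tR$
gives a combination of the tensors $\tn^{i-1}\tR$, with permuted indices. This
follows by induction from $Z\lrcorner\tR=0$, the formula for $\tn Z$ and
homogeneity. Consequently the $(1,0)$-part of $V$ is a sum of projections of
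fields $\varrho^wU_w$. Here $U_w$ is a combination of contractions of the
$\tn^i\tR$ with one free index, and $\tn_AU_w^A$ has weight $w$. The function
$f_w=\tg(U_w,\bar Z)$ is then a Weyl invariant of weight $w-1$.

The horizontal part of $\varrho^wU_w$ is $\varrho^wU_w+\varrho^{w-1}f_wZ$. It
is $\CM^*$-invariant and kills $\varrho$, so its divergence is that of its
projection. We have $U_w\varrho=-f_w$ and $\tn_AZ^A=m+1$, and
$\varrho^{w-1}f_w$ is constant on the fibers. On $\varrho=1$ the divergence is
therefore
\[
\tn_AU_w^A+(m+1-w)f_w .
\]
If $w\leq m$, both terms have weight at most $m$. If $w\geq m+1$, only weights
greater than $m$ occur, \emph{because the second coefficient vanishes for
$w=m+1$}. Let $V'$ collect the terms with $w\leq m$ and their conjugates.
\end{proof}

\begin{lem}\label{lem:test}
If \textup{(ii)} holds, each $I_w$ with $w\leq m$ vanishes on all Ricci-flat
K\"ahler metrics of complex dimension $n$.
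\end{lem}

\begin{proof}
Write such a metric $g_Y$ locally as $\phi_{a\bar b}$, with
$\det\phi_{a\bar b}=1$. The function
\[
\psi=z_m+\bar z_m-\phi(z_1,\dots,z_n)
\]
is an exact solution of Fefferman's Monge-Amp\`ere equation. It defines a
K\"ahler-Einstein metric $g_\psi$ on $\{\psi>0\}$, whose volume form is a
constant times $\psi^{-m-1}$ times Lebesgue measure.

With $z_\infty=z_0z_m$, we have
$\varrho=z_\infty\bar z_0+z_0\bar z_\infty-|z_0|^2\phi$. The field
$\p/\p z_\infty$ is null and parallel, with orthogonal complement $\ker dz_0$.
This field and its conjugate annihilate all the $\tn^i\tR$. So complete
contractions can be computed in the quotient of $\ker dz_0$ by
$\p/\p z_\infty$. The hypersurfaces $z_0=\mathrm{const}$ are totally geodesic,
and the metric and connection induced on this quotient are those of
$|z_0|^2g_Y$. Therefore
\begin{equation}\label{eq:test}
I_w[g_\psi]=\psi^w\,I_w(g_Y).
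\end{equation}

The hypersurface $\psi=0$ is strictly pseudoconvex. After a local
biholomorphism, a small piece of it lies in the boundary of a smooth bounded
strictly convex domain. Fefferman's approximate solutions are locally unique
modulo $\psi^{m+2}$ \cite{Fef}. By the expansion of Lee and Melrose \cite{LM},
the Cheng-Yau metric of the domain thus differs from $g_\psi$ near this piece
by $O(\psi^{m+1/2})$, with all covariant derivatives. Such an error is
integrable. By (ii), Lemma \ref{lem:weights} and \eqref{eq:test}, the function
$\sum_w\psi^{w-m-1}I_w(g_Y)$ is Lebesgue integrable near this piece. So its
terms with $w\leq m$ vanish.
\end{proof}

\subsection*{Invariant theory}
Let $\Lambda$ denote contraction with the K\"ahler form.

\begin{lem}\label{lem:gilkey}
Let $I$ be a Weyl invariant of weight $w\leq m$ which vanishes on all
Ricci-flat K\"ahler metrics of complex dimension $n=m-1$. On Ricci-flat
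K\"ahler metrics of any dimension and signature, $I=0$ if $w<m$, and
$I=\Lambda^mQ(R)$ if $w=m$, where $Q$ is a fixed polynomial in the forms
$\tr R^j$, $j\geq2$.
\end{lem}

\begin{proof}
The case $w=0$ is trivial. For $a,b\geq2$, let $R^{a,b}$ be the symmetrization
of $\nabla^{a-2}\bar\nabla^{b-2}R$ in its $a$ holomorphic and its $b$
antiholomorphic indices. By the Bianchi and Ricci identities, each derivative
of $R$ of pure type equals some $R^{a,b}$, up to terms of higher degree in the
curvature. Since $\Ric=0$, the traces of $R^{a,b}$ are also of higher degree.
These identities do not depend on the dimension or the signature, and the
degree is bounded by $w$. We may therefore write
\[
I=\sum_\Gamma c_\Gamma I_\Gamma .
\]
Here $\Gamma$ runs over isomorphism classes of directed multigraphs without
loops. A vertex with $a$ outgoing and $b$ incoming edges stands for $R^{a,b}$,
and an edge for a contraction. There are at most $w$ vertices, with equality
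only if they all have type $(2,2)$. Suppose that some $c_\Gamma$ is nonzero,
and let $d$ be the least number of vertices of such a graph.

Let $f=\sum f^{a,b}$ be a real harmonic polynomial on $\CM^n$, with components
of bidegrees $a,b\geq2$. Apply the implicit function theorem to the Dirichlet
problem for $\det\phi_{a\bar b}=1$ on the unit ball. It yields Ricci-flat
potentials $|z|^2+\varepsilon f+O(\varepsilon^2)$. At the origin,
$R^{a,b}=-\varepsilon\,\p^a\bar\p^bf^{a,b}+O(\varepsilon^2)$. Taking the
coefficient of $\varepsilon^d$, we see that the part of $I$ of degree $d$
vanishes when the $R^{a,b}$ are replaced by arbitrary trace-free symmetric
tensors on $\CM^n$. The reality condition disappears on complexifying.

Polarize this identity, and insert the tensors
$p_i^{\otimes a_i}\otimes q_i^{\otimes b_i}$ for $1\leq i\leq d$, where
$p_i\in\CM^{n*}$, $q_i\in\CM^n$ and $p_i(q_i)=0$. The result is a polynomial
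$\Pi$ in the variables $s_{ij}=p_i(q_j)$, $i\neq j$. A graph with these vertex
types contributes $c_\Gamma\prod_{i\to j}s_{ij}$, summed over the admissible
numberings of its vertices. Distinct graphs give distinct monomials, so $\Pi$
determines their coefficients. Choose the types so that $\Pi\neq0$. Every
$d\times d$ matrix $s$ with zero diagonal and rank at most $n$ arises from some
$p_i,q_j$, so $\Pi$ vanishes on these matrices. This forces $d>n$. Hence
$d=w=m$, and all vertices have type $(2,2)$.

So $\Pi$ vanishes on the singular $m\times m$ matrices with zero diagonal. On
matrices with zero diagonal, $\det s$ is a nonzero polynomial of degree at most
one in each variable, hence without repeated factors. It therefore divides
$\Pi$. The quotient is linear in each row and each column, and invariant under
renumbering. Thus
\[
\Pi=\det s\cdot\sum_\rho c_\rho\prod_is_{i\rho(i)},
\]
where $\rho$ runs over the permutations without fixed points, and $c_\rho$
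depends only on the cycle type. The polynomial associated in the same way with
$\Lambda^m(\tr R^{j_1}\wedge\dots\wedge\tr R^{j_l})$ is a nonzero constant
times $\det s\cdot\sum_\rho\prod_i s_{i\rho(i)}$, where $\rho$ has cycle type
$(j_1,\dots,j_l)$. Indeed, the determinant comes from the form indices and the
cycles from the endomorphism indices. This proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
Assume (ii). Apply Lemmas \ref{lem:test} and \ref{lem:gilkey} to the invariants
$I_w$, $w\leq m$, and evaluate on ambient metrics. By Lemma \ref{lem:weights},
there are a local form $\beta_1$ and a polynomial $Q$ in the traces of powers
such that
\[
P(\nabla)+d\beta_1=Q(B)
\]
on \emph{every} K\"ahler-Einstein manifold with our Einstein constant. As $B$
takes values in $\mathfrak{su}(m)$, its traces are the same on $\CM^m$ and on
$\CM^{m+1}$. Taking real parts and using Lemma \ref{lem:KE}, we get
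$Q(B)=P_1(\nabla)$ for a Burns-Epstein polynomial $P_1$.

Integrate this identity over a product of compact quotients of complex
hyperbolic spaces, of total dimension $m$, each scaled to have the right
Einstein constant. The Chern number $P-P_1$ of the product vanishes. By
Hirzebruch proportionality, $P-P_1$ vanishes on every product of complex
projective spaces of total dimension $m$. These products separate the
polynomials of weighted degree $m$ in the Chern classes \cite[\S16]{MS}. So
$P=P_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:riem}]
On K\"ahler metrics, $P(R^g)$ is the Chern-Weil form of the restriction of $P$
to $\fu(m)$. This restriction is nonzero, since $\fu(m)$ contains a Cartan
subalgebra. It satisfies (ii), so it is a Burns-Epstein polynomial. For $m=2$
this is the assertion.

Let $m\geq3$, and view $P$ as a polynomial in $t_1,\dots,t_m$. It is invariant
under permutations, and under the change of sign $\epsilon$ of $t_2$ and $t_3$.
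As a symmetric function of \eqref{eq:roots}, it is also invariant under
\[
\varsigma(t)=(-t_1,\,t_2-t_1,\dots,t_m-t_1).
\]
One computes
\[
(\varsigma\epsilon)^2(t)=(t_1,\,t_2+2t_1,\,t_3+2t_1,\,t_4,\dots,t_m).
\]
A polynomial invariant under all powers of this map satisfies
$\p_2P+\p_3P=0$. By symmetry, $\p_iP+\p_jP=0$ for all $i\neq j$. Since
$m\geq3$, all partial derivatives of $P$ vanish, a contradiction.
\end{proof}

\end{document}
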